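\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\St}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\imm}{\preccurlyeq}

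\title[Mutually immersible filtrations]{Mutually immersible filtrations need not be isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A filtration is immersible in another one if it can be realized inside it in such a way that all its martingales remain martingales. The Schr\"oder--Bernstein problem for filtrations asks whether two filtrations which are immersible in each other are isomorphic. Classical invariants, such as Vershik's standardness and entropy, are monotone under immersion and cannot tell two such filtrations apart.

We show that the answer is positive when time is well-ordered and negative for every other countable time set. Counterexamples exist among dyadic filtrations with trivial tail and, in continuous time, among filtrations whose martingales are all represented by one real Brownian motion.

Our main result attaches a dyadic filtration to every countable graph, so that immersibility becomes the subgraph relation and isomorphism becomes \emph{isomorphism of graphs}. It follows that immersibility realizes every analytic quasi-order, and that mutual immersibility cannot be classified by the orbits of a Polish group.
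\end{abstract}

\maketitle

{\bf Keywords:} immersion of filtrations, weak isomorphism, dyadic filtrations, weakly Brownian filtrations, bicausal couplings, analytic quasi-orders

\section{Introduction}

\subsection{Outline}
A filtration describes how information arrives over time. The strictest way to compare two filtrations is to ask whether they are isomorphic. Often a weaker comparison is the relevant one: can the first filtration be reproduced inside the second, in real time and without any advance knowledge of its future? If this is possible in both directions, then every process carried by one filtration has a copy in the other, with the same martingale properties and the same values in all optimal stopping problems.

One may therefore expect two such filtrations to be isomorphic. Below we recall the two notions and what is known about their relation. We then show (Theorem~\ref{thm:simple}) that the expectation is wrong already in the most studied class, that of dyadic filtrations, and we determine the countable time sets for which it is right.

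\subsection{Isomorphism and Vershik's classification problem}
All $\sigma$-fields are complete and countably generated up to null sets. For a filtration $\F=(\F_t)_{t\in T}$ put $\F_\infty:=\bigvee_t\F_t$. Two filtrations $\F,\G$ with the same time set are \emph{isomorphic}, $\F\cong\G$, if some isomorphism between the measure algebras of $\F_\infty$ and $\G_\infty$ maps each $\F_t$ onto $\G_t$. We write $\F\otimes\G$ for their independent product.

The problem of classifying filtrations indexed by $\{\dots,-2,-1,0\}$ goes back to Vershik \cite{Ve70,Ve95}; see \cite{Ve17} for a survey. Such a filtration is
\begin{itemize}
\item \emph{Kolmogorov} if $\bigcap_n\F_n$ is trivial,
\item \emph{dyadic} if $\F_n=\F_{n-1}\vee\sigma(\eps_n)$ for all $n$, where $\eps_n$ is a fair bit independent of $\F_{n-1}$,
\item of \emph{product type} if it is generated by a sequence of independent random variables.
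\end{itemize}
Vershik discovered that a dyadic Kolmogorov filtration need not be of product type.

\subsection{Immersion}
Let $\F,\G$ be filtrations on one probability space with $\F_t\subseteq\G_t$ for all $t$. Then $\F$ is \emph{immersed} in $\G$ if every $\F$-martingale is a $\G$-martingale, that is, if
\begin{equation}\label{eq:imm}
\E(\xi\mid\G_t)=\E(\xi\mid\F_t)\quad\text{for all $t$ and all bounded $\F_\infty$-measurable $\xi$.}
\end{equation}
This is the hypothesis (H) of Br\'emaud and Yor \cite{BrYo78}. Following \cite{EmSc01}, we call $\F$ \emph{immersible} in $\G$, and write $\F\imm\G$, if $\F$ is isomorphic to a filtration immersed in $\G$. A filtration is \emph{standard} if it is immersible in one of product type. In the language of causal transport \cite{La18,BBBE20}, an immersion of $\F$ in $\G$ is a bicausal Monge coupling from $\G$ to $\F$.

\subsection{The Schr\"oder--Bernstein problem}
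We call $\F$ and $\G$ \emph{mutually immersible} if $\F\imm\G$ and $\G\imm\F$. The question of this paper is:
\begin{center}
\emph{Are mutually immersible filtrations isomorphic?}
\end{center}
For standard dyadic filtrations the answer is yes, since by Vershik's theorem they are all of product type \cite{Ve95,EmSc01}. Beyond this case the usual tools give no information. Standardness, the entropy of a filtration \cite{Ve95} and its scaled versions \cite{VeGo08} are computed from the iterated conditional laws of the random variables which the filtration carries. Immersions preserve these laws, so all such invariants agree on mutually immersible filtrations.

The question is the counterpart for filtrations of Sinai's weak isomorphism problem in ergodic theory. We have not seen it stated in print, and we know of no earlier answer for non-standard filtrations.

\subsection{Main result}
The simplest form of our result is the following.

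\begin{theorem}\label{thm:simple}
There are continuum many dyadic Kolmogorov filtrations, any two of which are mutually immersible and not isomorphic. They remain non-isomorphic when each is multiplied by an arbitrary standard filtration.
\end{theorem}

The last sentence says that the difference between these filtrations is not a matter of missing independent noise.

\subsubsection{Graphs and filtrations}
Theorem~\ref{thm:simple} is a consequence of a dictionary between graphs and filtrations. Graphs are simple and undirected. An \emph{embedding} of $G$ in $H$ is an injective map of the vertices which sends edges to edges.

\begin{theorem}\label{thm:main}
To every graph $G$ with vertex set $\N=\{1,2,\dots\}$ one can attach a dyadic Kolmogorov filtration $\D^G$ such that, for all $G$ and $H$, the following are equivalent:
\begin{enumerate}
\item\label{it:emb} $G$ embeds in $H$;
\item\label{it:imm} $\D^G\imm\D^H$;
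\item\label{it:simm} $\D^G\imm\D^H\otimes\St$ for some standard filtration $\St$.
\end{enumerate}
Likewise, the following are equivalent:
\begin{enumerate}[resume]
\item\label{it:giso} $G$ and $H$ are isomorphic;
\item\label{it:iso} $\D^G\cong\D^H$;
\item\label{it:siso} $\D^G\otimes\St\cong\D^H\otimes\St'$ for some standard filtrations $\St,\St'$.
\end{enumerate}
\end{theorem}

To obtain Theorem~\ref{thm:simple}, take for each $A\subseteq\{3,4,\dots\}$ the disjoint union of an infinite complete graph and one cycle of each length in $A$. These graphs embed in each other and are pairwise non-isomorphic.

The construction is explicit, and the law of the process generating $\D^G$ depends continuously on $G$. Hence complexity results for graphs carry over. Recall that a quasi-order is a reflexive and transitive relation.

\begin{corollary}\label{cor:analytic}
For every analytic quasi-order $R$ on a Polish space there is a Borel map $z\mapsto G_z$ into the graphs on $\N$ such that
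\[
z\mathrel R z'\iff \D^{G_z}\imm\D^{G_{z'}}.
\]
Moreover, there is no Borel map from the graphs on $\N$ to a Polish space with a continuous action of a Polish group under which $G$ and $H$ are sent to the same orbit exactly when $\D^G$ and $\D^H$ are mutually immersible.
\end{corollary}

\begin{proof}
Louveau and Rosendal \cite{LoRo05} proved that every analytic quasi-order is Borel reducible to the relation ``is isomorphic to an induced subgraph of'' between connected acyclic graphs on $\N$. For such graphs every embedding is an isomorphism onto an induced subgraph. So the first claim follows from Theorem~\ref{thm:main}. For the second, apply the first to the relation of eventual agreement of real sequences. By Kechris and Louveau \cite{KeLo97}, this relation is not Borel reducible to the orbit relation of any Polish group action.
\end{proof}

\subsubsection{Continuous time}
A filtration $(\B_s)_{s\in[0,1]}$ satisfying the usual conditions is \emph{weakly Brownian} if there is a real $\B$-Brownian motion $W$ such that every square integrable $\B$-martingale is a constant plus a stochastic integral against $W$. Such a filtration need not be generated by a Brownian motion \cite{DFST96,Ts97}. The dictionary persists in this class.

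\begin{theorem}\label{thm:brown}
To every graph $G$ on $\N$ one can attach a weakly Brownian filtration $\B^G$ such that $\B^G\imm\B^H$ if and only if $G$ embeds in $H$, and $\B^G\cong\B^H$ if and only if $G$ and $H$ are isomorphic.
\end{theorem}

In particular, mutually immersible weakly Brownian filtrations need not be isomorphic, and Corollary~\ref{cor:analytic} holds for them as well.

\subsubsection{Other time sets}
Our examples differ in their behaviour in the remote past. This is the only possible source of counterexamples.

\begin{theorem}\label{thm:well}
Let $T$ be a countable linearly ordered set. The following are equivalent:
\begin{enumerate}
\item $T$ is well-ordered;
\item any two mutually immersible filtrations indexed by $T$ are isomorphic.
\end{enumerate}
\end{theorem}

\subsection{Further remarks on related work}

\subsubsection{Weak isomorphism in ergodic theory}
Sinai \cite{Si64} called two measure-preserving transformations weakly isomorphic if each is a factor of the other. Polit \cite{Po74} showed that they need not be isomorphic. Rudolph \cite{Ru79} gave a general method for producing such examples, using infinite products of a transformation which has very few self-joinings. Our strategy follows his: we assemble infinitely many rigid pieces and show that an immersed copy of a piece can only sit on one of them. The proof of rigidity is different, because it has to exploit the time structure instead of a group action.

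\subsubsection{Non-standard filtrations}
The idea of a Markov chain whose state is a polynomial over a finite field, and whose next state is a random point on the graph of this polynomial, is due to Tsirelson; it is presented and developed by Ceillier and Leuridan \cite{CeLe14}. Lemma~\ref{lem:sep} is the usual argument for the non-standardness of such chains. What we add is the labelling of edges and the description of the immersed copies in Sections~\ref{sec:live} and~\ref{sec:rigid}. Passing from bits to the signs of Brownian increments is a familiar device, see \cite{DFST96,EmSc99}.

\subsubsection{Causality in both directions}
Backhoff-Veraguas, Bartl, Beiglb\"ock and Eder \cite{BBBE20} prove that in finite discrete time the symmetrized causal Wasserstein distance induces the same topology as the bicausal one. To show that it separates nested distributions, they compose the two causal couplings to a round trip and observe that a martingale which ends with its initial law is constant. We use this round trip argument in Section~\ref{sec:well}, with the masses of conditional atoms in place of the martingale.

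\section{Preparations}

In this section we attach to every countable graph a Markov chain and prove three elementary facts about it.

In Section~\ref{sec:live} we show that an immersed copy of the chain of a finite graph is, in the remote past, a function of the current state at finitely many vertices.

In Section~\ref{sec:rigid} we show that a vertex needs exactly one vertex and an edge needs an edge. This gives $\ref{it:simm}\Rightarrow\ref{it:emb}$ and $\ref{it:siso}\Rightarrow\ref{it:giso}$ in Theorem~\ref{thm:main}.

In Section~\ref{sec:dyadic} we define $\D^G$ and prove $\ref{it:emb}\Rightarrow\ref{it:imm}$ and $\ref{it:giso}\Rightarrow\ref{it:iso}$.

Sections~\ref{sec:brown} and~\ref{sec:well} contain the proofs of Theorems~\ref{thm:brown} and~\ref{thm:well}.

\subsection{Notation}
Until Section~\ref{sec:dyadic}, time runs through the integers $n\le0$, and limits in $n$ are taken as $n\to-\infty$.

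Immersion is transitive and is preserved by independent products and by passing to a subset of the times. We use the following criterion. If $\F_n\subseteq\G_n$ and $\F_n=\F_{n-1}\vee\sigma(\xi_n)$ with $\xi_n$ independent of $\G_{n-1}$ for every $n$, then $\F$ is immersed in $\G$.

Put
\[
q_n:=2^{5\cdot3^{|n|}},\qquad \delta_m:=\sum_{n\le m}\frac5{q_n}.
\]
Then $q_{n-1}=q_n^3$, $\delta_0<1/6$ and $\delta_m\to0$. Let $\Bbbk_n$ be the field with $q_n$ elements. We fix bijections $\Bbbk_{n-1}\to\Bbbk_n^3$, $a\mapsto(a_0,a_1,a_2)$, and call $a_0,a_1,a_2$ the \emph{digits} of $a$.

An \emph{arc} of a graph $G$ is an ordered pair of adjacent vertices. For a set $J$ of vertices, $G[J]$ is the induced subgraph.

\subsection{The chain of a graph}
Let $G$ be a graph with countable vertex set $V$. A \emph{configuration of level $n$} on $G$ is a family
\[
x=\big((i^v,z^v)_{v\in V},\,(l^{uv})_{(u,v)\text{ arc}}\big)
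\]
of elements of $\Bbbk_n$. We call the $i^v$ its \emph{innovations} and the other entries its \emph{labels}. A random configuration is \emph{uniform} if its entries are independent and uniform.

Let $x$ be a configuration of level $n-1$ and $j\in\Bbbk_n^V$. The \emph{successor} $R_n(x,j)$ is the configuration of level $n$ with innovations $j$ and with labels
\begin{align}
&z^v_0+z^v_1j^v+z^v_2(j^v)^2+i^v_0(j^v)^3+i^v_1(j^v)^4+i^v_2(j^v)^5&&\text{at the vertex $v$,}\label{eq:vertex}\\
&l^{uv}_0+l^{uv}_1j^u+l^{uv}_2j^v&&\text{at the arc $(u,v)$.}\label{eq:arc}
\end{align}
If $x$ and $j$ are uniform and independent, then $R_n(x,j)$ is uniform, because of the constant terms $z_0^v$ and $l_0^{uv}$. Hence there is a Markov chain $(X_n)_{n\le0}$ of uniform configurations with
\[
X_n=R_n(X_{n-1},I_n),
\]
where $I_n$ is uniform on $\Bbbk_n^V$ and independent of the past. Its natural filtration is denoted by $\X^G$.

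For $J\subseteq V$, let $X^J_n$ be the restriction of $X_n$ to $G[J]$. We abbreviate $X^{\{v\}}$ to $X^v$. The process $X^J$ evolves on its own and is the chain of $G[J]$. Note that $X_n^v$ takes $q_n^2$ values. The variable $X_n^{\{u,v\}}$ takes $q_n^6$ values if $u,v$ are adjacent, and $q_n^4$ values if they are distinct and not adjacent.

\begin{definition}
Let $K$ be a finite graph. A \emph{$K$-chain} in a filtration $\F$ is an adapted process $(Y_n)_{n\le n_0}$, for some $n_0\le0$, with two properties: $Y_n$ is a uniform configuration of level $n$ on $K$, and the conditional law of $Y_n$ given $\F_{n-1}$ is that of $R_n(Y_{n-1},j)$ with $j$ uniform. If $K$ is a single vertex or a single edge, we speak of a \emph{vertex chain} or an \emph{edge chain}.
\end{definition}

By \eqref{eq:imm}, a $K$-chain in $\F$ is a $K$-chain in every filtration in which $\F$ is immersed.

\subsection{Three properties of the chain}
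The first property is that different states hardly ever merge, however their successors are coupled.

\begin{lemma}\label{lem:sep}
Let $x\ne x'$ be configurations of level $n-1$ on a finite graph. If $j$ and $j'$ are both uniform, with any joint law, then
\[
\P\big(R_n(x,j)=R_n(x',j')\big)\le 5/q_n .
\]
\end{lemma}
\begin{proof}
Equality forces $j=j'$ and $R_n(x,j)=R_n(x',j)$. If $x$ and $x'$ differ at a vertex $v$, then $j^v$ must be a root of a non-zero polynomial of degree at most five, by \eqref{eq:vertex}. Otherwise they differ at an arc $(u,v)$, and $(j^u,j^v)$ must be a zero of a non-zero affine function, by \eqref{eq:arc}. These events have probability at most $5/q_n$ and $1/q_n$, respectively.
\end{proof}

The second property is that two successors of the same state look independent, except on the part of the graph where they have the same innovations. For finite sets $S\subseteq J$, let $Q_S$ be the law of a pair of uniform configurations of level $n$ on $G[J]$ which coincide on $G[S]$ and are otherwise independent.

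\begin{lemma}\label{lem:sib}
Let $x$ be a uniform configuration of level $n-1$ on $G[J]$. Let $(j,j^*)$ be an independent pair of uniform elements of $\Bbbk_n^J$ which coincide on $S$ and are otherwise independent. Then the law of $\big(R_n(x,j),R_n(x,j^*)\big)$ agrees with $Q_S$ on the set of pairs whose innovations differ at every vertex of $J\setminus S$. In particular, the probabilities which the two laws give to any event differ by at most $|J|/q_n$.
\end{lemma}
\begin{proof}
The innovations have the same joint law in both cases. Fix $j,j^*$ which differ at every vertex of $J\setminus S$, and fix the innovations of $x$. The pairs of labels at the various vertices and arcs are then independent. On $G[S]$ the two labels are equal and uniform.

At a vertex $v\notin S$ the pair of labels is uniform on $\Bbbk_n^2$, because $(1,j^v)$ and $(1,j^{*v})$ are linearly independent. The same holds at an arc $(u,v)$ with an end outside $S$, because $(1,j^u,j^v)$ and $(1,j^{*u},j^{*v})$ are linearly independent. This proves the first claim. The remaining pairs have probability at most $|J|/q_n$ under both laws.
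\end{proof}

The third property is that nothing is known at time $-\infty$.

\begin{lemma}\label{lem:tail}
If $\U$ is of product type, then $\X^G\otimes\U$ is Kolmogorov.
\end{lemma}
\begin{proof}
Write $\M=\X^G\otimes\U$, and let $\U$ be generated by the independent variables $U_n$. Let $\xi$ be a function of $(X^J_k,U_k)_{m\le k\le0}$, with $J$ finite, $|\xi|\le1$ and $\E\xi=0$. For $n<m$ we have $\E(\xi\mid\M_n)=g_n(X_n^J)$, where $|g_n|\le1$ and $\E g_n(X_n^J)=0$. The second moment of $\E(\xi\mid\M_{n-1})$ is the expectation of the product of the values of $g_n$ at two conditionally independent successors of $X^J_{n-1}$. By Lemma~\ref{lem:sib} with $S=\emptyset$, it is at most $2|J|/q_n$. So $\xi$ is orthogonal to $L^2(\bigcap_n\M_n)$. The multiples of such $\xi$ are dense among the centred elements of $L^2(\M_0)$.
\end{proof}

\section{Immersed chains live on finitely many vertices}\label{sec:live}

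In this section and the next we fix a countable graph $H$ with chain $X$, a filtration $\U$ generated by independent variables $U_n$, and
\[
\M:=\X^H\otimes\U .
\]
Let $Y=(Y_n)_{n\le n_0}$ be a $K$-chain in $\M$. A priori $Y_n$ may depend on all vertices of $H$, on the whole past and on the noise $U$. We show that in the remote past it depends on much less.

\begin{definition}
Let $J$ be a finite set of vertices of $H$. We say that $Y$ \emph{lives on} $J$ if there are maps $\psi_n$ with $\P\big(Y_n=\psi_n(X_n^J)\big)\to1$.
\end{definition}

It is convenient to measure this by the collision probability
\[
c_n(J):=\E\sum_y\P(Y_n=y\mid X_n^J)^2 .
\]
For a probability vector $p$ we have $(\max_yp_y)^2\le\sum_yp_y^2\le\max_yp_y$. Hence $Y$ lives on $J$ if and only if $c_n(J)\to1$.

The next lemma contains the main use of Lemma~\ref{lem:sep}. Since states do not merge, an approximation of $Y$ at one time propagates to all sufficiently early times, and there it involves only the current state.

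\begin{lemma}\label{lem:back}
Let $r\le m\le n_0$. Suppose that $Y_m$ agrees, with probability at least $1-\eta$, with a function of $(X^J_k,U_k)_{r\le k\le m}$. Then
\[
c_n(J)\ge1-2\eta-\delta_m\qquad\text{for all }n<r.
\]
\end{lemma}
\begin{proof}
We couple two copies $(X,U)$ and $(X',U')$ as follows. They have the same value of $X^J_n$, and given this value their paths up to time $n$ are independent. At each time $k>n$ both copies use the same $(I_k,U_k)$, drawn independently of the joint past.

Since $Y$ is an adapted function of $(X,U)$, we get two processes $Y$ and $Y'$, and $\P(Y_n=Y'_n)=c_n(J)$. The two copies of $(X^J_k,U_k)$ agree for $k>n$, so $\P(Y_m=Y'_m)\ge1-2\eta$.

For $k>n$, the conditional law of $Y_k$ given the joint past equals its conditional law given the past of the first copy, and likewise for $Y'_k$. Therefore Lemma~\ref{lem:sep} gives
\[
\P(Y_{k-1}\ne Y'_{k-1},\ Y_k=Y'_k)\le5/q_k .
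\]
Summing over $n<k\le m$ yields $\P(Y_n\neq Y'_n,\ Y_m=Y'_m)\le\delta_m$.
\end{proof}

Next we prove a zero-one law.

\begin{lemma}\label{lem:01}
If $\limsup_nc_n(J)>0$, then $Y$ lives on $J$.
\end{lemma}
\begin{proof}
Let $\tilde H$ consist of two copies of $H$ glued along $H[J]$, and let $\U'$ be a copy of $\U$. The filtration $\X^{\tilde H}\otimes\U\otimes\U'$ contains two immersed copies of $\M$, and hence two $K$-chains $Y,Y'$.

The paths of the two copies up to time $n$ are conditionally independent given $(X^J_k)_{k\le n}$. Indeed, on a finite window $[r,n]$ all paths are functions of the entries at time $r$ and the subsequent innovations and noise variables. These fall into three independent groups. One group carries the same information as $(X^J_k)_{r\le k\le n}$, and each of the other two is used by one copy only. Now let $r\to-\infty$. It follows that
\[
a_n:=\P(Y_n=Y'_n)=\E\sum_y\P\big(Y_n=y\mid(X^J_k)_{k\le n}\big)^2\ge c_n(J),
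\]
where the inequality is Jensen's.

By Lemma~\ref{lem:sep} and the Borel--Cantelli lemma, there are almost surely only finitely many $k$ with $Y_{k-1}\ne Y'_{k-1}$ and $Y_k=Y'_k$. So the indicator of $\{Y_n=Y'_n\}$ is monotone in the remote past and converges almost surely. Its limit is constant by Lemma~\ref{lem:tail}, applied to $\tilde H$. Thus $a_n$ tends to $0$ or to $1$, and the hypothesis excludes $0$.

Given $\eta>0$, choose $m\le n_0$ with $a_m\ge1-\eta$ and $\delta_m\le\eta$. Then $Y_m$ agrees with probability at least $1-\eta$ with a function of $(X^J_k)_{k\le m}$. Hence it agrees with probability at least $1-2\eta$ with a function of finitely many of these variables. Lemma~\ref{lem:back} gives $\liminf_nc_n(J)\ge1-5\eta$.
\end{proof}

\begin{lemma}\label{lem:finite}
Every $K$-chain in $\M$ lives on some finite set.
\end{l:emma}
\begin{proof}
The variable $Y_{n_0}$ takes finitely many values and is $\M_{n_0}$-measurable. So it agrees with probability at least $3/4$ with a function of $(X^J_k,U_k)_{r\le k\le n_0}$, for some finite $J$ and some $r$. Lemma~\ref{lem:back} gives $c_n(J)\ge1/2-1/6$ for $n<r$, and Lemma~\ref{lem:01} applies.
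\end{proof}

\section{Immersions of filtrations induce embeddings of graphs}\label{sec:rigid}

We first explain the two counting arguments of this section.

A vertex chain has $q_n$ possible successors at time $n$, so two independent successors coincide with probability $1/q_n$. Two successors of $X$ which share no innovation are essentially independent, and they produce coincidences only at the rate $1/q_n^2$. Sharing two innovations has probability only $1/q_n^2$ to begin with. So the coincidences must come from sharing exactly one innovation, and this singles out one vertex of $H$.

An edge chain is driven by the innovations of its two ends. It must therefore live on the two corresponding vertices of $H$, and these have enough states only if they are adjacent.

\subsection{Vertices}

\begin{lemma}\label{lem:vertex}
For every vertex chain $Y$ in $\M$ there is exactly one vertex $v$ of $H$ such that $Y$ lives on $\{v\}$.
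\end{lemma}
\begin{proof}
By Lemma~\ref{lem:finite}, $Y$ lives on a finite set $J$, with maps $\psi_n$. Write $q=q_n$. Let $C_n$ be the set of configurations $x$ on $H[J]$ with $\P(Y_n=\psi_n(x)\mid X^J_n=x)\ge1/2$, and put
\[
A_n:=\{Y_n=\psi_n(X^J_n),\ X^J_n\in C_n\}.
\]
By Markov's inequality, $\P(A_n)\to1$.

Continue the past $\M_{n-1}$ by one step in two conditionally independent ways, and mark the second continuation with a star. Given $\M_{n-1}$, the variable $Y_n$ takes $q$ values. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:lower}
\P\big(\{Y_n=Y_n^*\}\cap A_n\cap A_n^*\big)=\E\sum_y\P\big(\{Y_n=y\}\cap A_n\mid\M_{n-1}\big)^2\ge\frac{\P(A_n)^2}{q}.
\end{equation}
On the event in \eqref{eq:lower}, the pair $(X^J_n,X^{*J}_n)$ lies in
\[
E:=\{(x,x^*)\in C_n^2:\psi_n(x)=\psi_n(x^*)\}.
\]
We decompose according to the set $S\subseteq J$ of vertices at which the two innovations agree. They agree on all of $S$ with probability $q^{-|S|}$. So Lemma~\ref{lem:sib} bounds the left hand side of \eqref{eq:lower} by $\sum_{S\subseteq J}q^{-|S|}Q_S(E)$. By the definition of $C_n$,
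\[
Q_S(E)=\E\sum_y\P\big(X^J_n\in C_n,\ \psi_n(X^J_n)=y\mid X^S_n\big)^2\le4c_n(S).
\]
Since $Y_n$ is uniform on $q^2$ points, $c_n(\emptyset)=q^{-2}$. Using $c_n(S)\le1$ for $|S|\ge2$, we obtain
\[
\P(A_n)^2\le4\sum_{v\in J}c_n(\{v\})+\frac{4(1+2^{|J|})}{q_n}.
\]
Thus $\limsup_nc_n(\{v\})>0$ for some $v\in J$, and $Y$ lives on $\{v\}$ by Lemma~\ref{lem:01}.

Suppose that $Y$ also lives on $\{v'\}$ with $v'\ne v$. The variables $X_n^v$ and $X_n^{v'}$ are independent. So $Y_n$ agrees, with probability tending to one, with each of two independent random variables. Then its largest atom has mass tending to one, whereas that mass is $q_n^{-2}$.
\end{proof}

\subsection{Edges}

\begin{lemma}\label{lem:edge}
Let $K$ be a graph on two vertices and let $Y$ be a $K$-chain in $\M$. Suppose that its two vertex chains $Y^1,Y^2$ live on $\{u\}$ and $\{v\}$, respectively. Then $u\ne v$. If $K$ is an edge, then $u$ and $v$ are adjacent in $H$.
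\end{lemma}
\begin{proof}
The pair $(Y^1_n,Y^2_n)$ is uniform on $q_n^4$ points. It therefore agrees with any given function of $X^u_n$ with probability at most $q_n^{-2}$. Hence $u\ne v$.

Let $K$ be an edge and put $S=\{u,v\}$. By Lemma~\ref{lem:finite}, $Y$ lives on a finite set $J\supseteq S$, with maps $\psi_n$. Continue the past $\M_{n-1}$ by one step in two ways. This time use the same innovations at $u$ and $v$, and draw everything else independently.

The two continuations have the same $X^u_n$ and $X^v_n$. So, with probability tending to one, they have the same $Y^1_n$ and $Y^2_n$. Now $Y_n$ is determined by $Y_{n-1}$ and by the innovations contained in $Y^1_n$ and $Y^2_n$. Hence $\P(Y_n=Y_n^*)\to1$, and consequently $\P\big(\psi_n(X^J_n)=\psi_n(X^{*J}_n)\big)\to1$. By Lemma~\ref{lem:sib},
\[
\E\sum_y\P\big(\psi_n(X_n^J)=y\mid X^S_n\big)^2=Q_S\big(\psi_n(x)=\psi_n(x^*)\big)\to1 .
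\]
So $Y$ lives on $S$. As $Y_n$ is uniform on $q_n^6$ points, $X^S_n$ cannot take only $q_n^4$ values. Thus $u$ and $v$ are adjacent.
\end{proof}

\subsection{Whole graphs}
We state the conclusion in a form which covers all filtrations used later.

\begin{definition}
Let $G$ be a countable graph with chain $X$. A filtration $\F$ is \emph{built on} $G$ if, up to isomorphism, it is immersed in $\X^G\otimes\U$ for some $\U$ of product type, in such a way that for every finite $J$ the variable $X^J_n$ is $\F_n$-measurable for all sufficiently small $n$.
\end{definition}

In this situation $X^J$ is a $G[J]$-chain in $\F$. By Lemma~\ref{lem:tail}, $\F$ is Kolmogorov. If $\St$ is standard, then $\F\otimes\St$ is again built on $G$.

\begin{proposition}\label{prop:rigid}
Let $\F$ be built on $G$ and let $\G$ be built on $H$. If $\F\imm\G$, then $G$ embeds in $H$. If $\F\cong\G$, then $G$ and $H$ are isomorphic.
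\end{proposition}
\begin{proof}
Denote the chains of $G$ and $H$ by $X$ and $\hat X$. Let $\theta$ be an isomorphism of $\F$ onto a filtration immersed in $\G$, which we also let act on random variables. For every finite $J$, the process $\theta X^J$ is a $G[J]$-chain in $\G$, and hence in some $\X^H\otimes\U$. By Lemma~\ref{lem:vertex}, each $\theta X^v$ lives on a unique vertex $\pi(v)$ of $H$. By Lemma~\ref{lem:edge}, $\pi$ is an embedding.

If $\theta$ is an isomorphism onto $\G$, then $\theta^{-1}$ gives an embedding $\pi'$ of $H$ in $G$ in the same way. With probability tending to one, $X^v_n$ is a given function of $\theta^{-1}\hat X^{\pi(v)}_n$, and the latter is a given function of $X_n^{\pi'(\pi(v))}$. So $X^v$ lives on $\{\pi'(\pi(v))\}$. It also lives on $\{v\}$, and the uniqueness in Lemma~\ref{lem:vertex} yields $\pi'(\pi(v))=v$. By symmetry, $\pi$ and $\pi'$ are mutually inverse.
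\end{proof}

\begin{remark}
If $G$ embeds in $H$, then the chain of $G$ is obtained from that of $H$ by discarding entries, so $\X^G\imm\X^H$. Hence the filtrations $\X^G$ already satisfy all the equivalences of Theorem~\ref{thm:main}. It remains to make them dyadic.
\end{remark}

\section{Dyadic filtrations}\label{sec:dyadic}

We keep only finitely many vertices at each level and reveal their innovations one bit at a time. This creates a difficulty. An immersion has to respect the order in which the bits arrive, whereas an embedding of graphs may move the vertices arbitrarily. We solve it by letting the order be chosen by a random shuffle, which an immersed copy can steer by flipping bits.

\subsection{Shuffling}
Call a map $b\mapsto b'$ on $\{0,1\}^N$ \emph{causal} if, for each $k$, whether $b'_k=b_k$ depends only on $b_1,\dots,b_{k-1}$. Such a map is a bijection, and its inverse is causal. The following lemma is a version of the familiar coupling of transposition shuffles by splitting cycles.

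\begin{lemma}\label{lem:shuffle}
Let $d\ge1$ and $\eta>0$. There are $N\ge0$ and transpositions $\tau_1,\dots,\tau_N$ of $\{1,\dots,d\}$ with the following property. Write $\sigma(b):=\tau_1^{b_1}\cdots\tau_N^{b_N}$. For every permutation $\beta$ there is a causal map $b\mapsto b'$ such that $\sigma(b)=\beta\sigma(b')$ for all but a fraction $\eta$ of the $b\in\{0,1\}^N$.
\end{lemma}
\begin{proof}
For $d=1$ take $N=0$. Otherwise let $\tau_1,\tau_2,\dots$ run periodically through all $D=\binom d2$ transpositions, and let the $b_k$ be independent fair bits. Put $g_0:=\beta^{-1}$ and $g_k:=\tau_k^{b'_k}g_{k-1}\tau_k^{b_k}$, so that $g_N=\sigma(b')^{-1}\beta^{-1}\sigma(b)$.

If the two points moved by $\tau_k$ lie in one cycle of $g_{k-1}$, we set $b'_k=1-b_k$. Then $g_k$ has one more cycle than $g_{k-1}$. Otherwise we set $b'_k=b_k$, and $g_k$ is conjugate to $g_{k-1}$. So the number of cycles never decreases.

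Suppose that $g_k$ is not the identity. With conditional probability $2^{-D}$ the next $D$ bits $b$ vanish. In that case $g$ stays unchanged until a transposition inside one of its cycles comes up, which happens within these $D$ steps, and then the number of cycles increases. Hence the probability that $g_N$ is the identity tends to one as $N\to\infty$, uniformly in $\beta$.
\end{proof}

\subsection{The filtration \texorpdfstring{$\D^G$}{DG}}
Put $V_n:=\{1,\dots,|n|+1\}$, so that $V_n\subseteq V_{n-1}$ and $\bigcup_nV_n=\N$. Apply Lemma~\ref{lem:shuffle} with $d=|V_n|$ and $\eta=2^n$, and let $N_n$ and $\sigma_n(\cdot)$ be the result. Identify $\Bbbk_n$ with the set of bit strings of length $\log_2q_n$. None of these choices depends on the graph.

Let $G$ be a graph on $\N$ with chain $X$. Let the $U_n$ be uniform on $\{0,1\}^{N_n}$, independent of each other and of $X$, and put $\rho_n:=\sigma_n(U_n)$. \emph{Block $n$} is the bit string
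\[
U_n,\ I_n^{\rho_n(1)},\ I_n^{\rho_n(2)},\ \dots,\ I_n^{\rho_n(|V_n|)} .
\]
It is uniformly distributed and independent of $(X_k,U_k)_{k<n}$. It carries the same information as $U_n$ together with the innovations on $V_n$. Writing the blocks one after another gives a sequence $(\eps_t)_{t\le0}$ of independent fair bits. Let $t_n$ be the last position of block $n$, so that $t_0=0$. We define
\[
\D^G_t:=\sigma(\eps_s:s\le t)\vee\sigma\big(X_n^{V_n}:t_n\le t\big).
\]

\begin{lemma}\label{lem:built}
The filtration $\D^G$ is dyadic and Kolmogorov, and $(\D^G_{t_n})_{n\le0}$ is built on $G$.
\end{lemma}
\begin{proof}
The state $X^{V_n}_n$ is a function of $X_{n-1}^{V_{n-1}}$ and block $n$. So $\D^G_t=\D^G_{t-1}\vee\sigma(\eps_t)$, and $\eps_t$ is independent of $\D^G_{t-1}$. Moreover, $\D^G_{t_n}$ is contained in $\X^G_n\vee\sigma(U_k:k\le n)$. It is obtained from $\D^G_{t_{n-1}}$ by adding block $n$, which is independent of $(X_k,U_k)_{k<n}$. This gives the required immersion. Every finite set is contained in $V_n$ for all small $n$. Lemma~\ref{lem:tail} shows that $\D^G$ is Kolmogorov.
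\end{proof}

\subsection{Embeddings of graphs induce immersions}

\begin{proposition}\label{prop:construct}
Let $\pi$ be an embedding of $G$ in $H$, and let $\big((X^{V_n}_n)_n,\eps\big)$ be the process generating $\D^H$. On the same space there is a process $\big((X'^{V_n}_n)_n,\eps'\big)$, distributed as the process generating $\D^G$, such that
\begin{enumerate}
\item\label{it:flip} the event $\{\eps'_t=\eps_t\}$ belongs to $\D^H_{t-1}$ for every $t$;
\item\label{it:adapt} $X'^{V_n}_n$ is $\D^H_{t_n}$-measurable for every $n$.
\end{enumerate}
Its filtration $\D'$ is immersed in $\D^H$. If $\pi$ is an isomorphism, then $\D'=\D^H$.
\end{proposition}
\begin{proof}
We first define the bits. Choose a permutation $\beta_n$ of $V_n$ with $\beta_n(v)=\pi(v)$ whenever both $v$ and $\pi(v)$ lie in $V_n$. In block $n$, replace $U_n$ by its image $U'_n$ under the causal map of Lemma~\ref{lem:shuffle} for $\beta_n$, and leave the other bits unchanged. This defines $\eps'$. Property~\ref{it:flip} holds, so $\eps'_t$ is a fair bit independent of $\D^H_{t-1}$.

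Put $\rho'_n:=\sigma_n(U'_n)$. Reading the new block in the order $\rho'_n$ gives innovations $I'^v_n$, $v\in V_n$, namely $I_n'^{\rho'_n(k)}=I_n^{\rho_n(k)}$. Call block $n$ \emph{good} if $\rho_n=\beta_n\rho'_n$. In a good block,
\begin{equation}\label{eq:good}
I'^v_n=I_n^{\pi(v)}\qquad\text{whenever }v,\pi(v)\in V_n .
\end{equation}
Block $n$ is good with probability at least $1-2^n$. So almost surely all blocks in the remote past are good.

Next we define the states. Let $J\subseteq\N$ be finite and let $m$ be so small that $J\cup\pi(J)\subseteq V_m$. Let $X^{J,m}_m$ be the configuration on $G[J]$ whose entries at $v$ and at $(u,v)$ are those of $X_m$ at $\pi(v)$ and at $(\pi(u),\pi(v))$. It is uniform and $\D^H_{t_m}$-measurable. For $n>m$, as long as $J\subseteq V_n$, put
\[
X^{J,m}_n:=R_n\big(X^{J,m}_{n-1},(I'^v_n)_{v\in J}\big).
\]
This configuration is uniform and $\D^H_{t_n}$-measurable. If $m'<m$ and all blocks in $(m',m]$ are good, then $X^{J,m'}_m=X^{J,m}_m$ by \eqref{eq:good}. Hence, almost surely, $X^{J,m}_n$ does not depend on $m$ once $m$ is small enough. We denote this eventual value by $X'^J_n$.

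These configurations are uniform, are consistent under restriction, and satisfy property~\ref{it:adapt}. They obey the recursion of the chain of $G$ with the innovations $I'$. For each $r$, the uniform state $X'^{V_r}_r$ is independent of the fair bits $(\eps'_t)_{t>t_r}$, and these determine all later states by the same rule as in the definition of $\D^G$. As $r$ is arbitrary, the new process has the required law. We have $\D'_t=\D'_{t-1}\vee\sigma(\eps'_t)$ with $\eps'_t$ independent of $\D^H_{t-1}$, so $\D'$ is immersed in $\D^H$.

Finally, let $\pi$ be an isomorphism. Since causal maps have causal inverses, $\eps$ is adapted to $\D'$. Fix $n$ and put $J=\pi^{-1}(V_n)$. Almost surely, for all small enough $m$, the state $X^{V_n}_m$ is the image of $X'^J_m$ under $\pi$. Also, $X_n^{V_n}$ is a function of $X_m^{V_n}$ and the bits $\eps_t$ with $t_m<t\le t_n$. So $X_n^{V_n}$ is an almost sure limit of $\D'_{t_n}$-measurable variables, and $\D'=\D^H$.
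\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:construct} gives $\ref{it:emb}\Rightarrow\ref{it:imm}$ and $\ref{it:giso}\Rightarrow\ref{it:iso}$. The implications $\ref{it:imm}\Rightarrow\ref{it:simm}$ and $\ref{it:iso}\Rightarrow\ref{it:siso}$ are trivial.

For the remaining two, restrict all filtrations to the times $t_n$. Standard filtrations stay standard. So by Lemma~\ref{lem:built}, the restrictions of $\D^G$ and $\D^G\otimes\St$ are built on $G$, and similarly for $H$. Now apply Proposition~\ref{prop:rigid}.
\end{proof}

\section{Weakly Brownian filtrations}\label{sec:brown}

The immersions of the previous section only flip bits in a predictable way. We let each bit be the sign of a Brownian increment, so that flipping it amounts to reflecting a piece of the path.

For each integer $t\le0$, let $B^{(t)}$ be a Brownian path on the interval $[2^{t-1},2^t]$, started at zero and conditioned to end at a positive value. These paths are independent of each other and of $\D^G_0$. Let $W$ be the process on $[0,1]$, started at zero, whose increments on $[2^{t-1},2^t]$ are those of $(-1)^{\eps_t}B^{(t)}$. It is a Brownian motion. Define
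\[
\B^G_s:=\sigma(W_r:r\le s)\vee\sigma\big(X_n^{V_n}:2^{t_n}\le s\big),\qquad s\in[0,1].
\]

\begin{lemma}\label{lem:brown}
The filtration $\B^G$ is weakly Brownian with respect to $W$, and $(\B^G_{2^{t_n}})_{n\le0}$ is built on $G$.
\end{lemma}
\begin{proof}
We have $\B^G_{2^t}=\D^G_t\vee\sigma(B^{(r)}:r\le t)$. So $(\B^G_{2^{t_n}})_n$ is the product of $(\D^G_{t_n})_n$ with a filtration of product type, and it is built on $G$. In particular, $\bigcap_{s>0}\B^G_s$ is trivial.

From time $2^t$ on, $\B^G$ is generated by $\B^G_{2^t}$ and the subsequent increments of $W$, which are independent of $\B^G_{2^t}$. Hence $\B^G$ is right-continuous and $W$ is a $\B^G$-Brownian motion. Let $M$ be a square integrable $\B^G$-martingale. By It\^o's representation theorem, $M_1-M_{2^t}$ is a stochastic integral against $W$. As $t\to-\infty$, $M_{2^t}$ converges in $L^2$ to the constant $\E M_1$. Since stochastic integrals form a closed subspace of $L^2$, the claim follows.
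\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brown}]
Suppose that $\B^G\imm\B^H$ or $\B^G\cong\B^H$. Restrict to the times $2^{t_n}$ and apply Lemma~\ref{lem:brown} and Proposition~\ref{prop:rigid}. This shows that $G$ embeds in $H$, or is isomorphic to $H$, respectively.

Conversely, let $\pi$ embed $G$ in $H$. On the space of $\B^H$, take the process of Proposition~\ref{prop:construct} and define $W'$ from $\eps'$ and the same paths $B^{(t)}$. The filtration $\B'$ generated by $W'$ and the states $X'^{V_n}_n$ is isomorphic to $\B^G$.

On $[2^{t-1},2^t]$ we have $dW'=\pm\,dW$, with a $\B^H_{2^{t-1}}$-measurable sign. So $W'$ is a $\B^H$-Brownian motion and $\B'_s\subseteq\B^H_s$. Every square integrable $\B'$-martingale is a constant plus an integral against $W'$, and is therefore a $\B^H$-martingale. Thus $\B'$ is immersed in $\B^H$.

If $\pi$ is an isomorphism, then $\D'=\D^H$. In this case the signs and the states of $H$ are known to $\B'$ at the right times, so $\B'=\B^H$.
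\end{proof}

\begin{remark}
We do not know whether such examples exist among the natural filtrations of measures equivalent to Wiener measure, the class considered in \cite{DFST96}. The labels of our chains are not functions of $W$.
\end{remark}

\section{Well-ordered time}\label{sec:well}

In this section we prove Theorem~\ref{thm:well}. An immersion can only merge conditional atoms, so it can only increase their masses. After a round trip the masses have their original law again, and hence they have not changed. Once time is well-ordered, these masses determine the filtration.

Let $\A\subseteq\C$ be $\sigma$-fields and let $Y$ be a real random variable generating $\C$. We define
\[
w(\C\mid\A):=\P(Y\in\cdot\mid\A)(\{Y\}),
\]
the conditional mass of the value which actually occurs. Replacing $Y$ by a Borel function of $Y$ can only increase the right hand side. In particular, it does not depend on the choice of the generator.

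Let $\lambda_0$ be Lebesgue measure on $[0,1]$. For $w=1/k$ with $k\in\N$, let $\lambda_w$ be the uniform law on $\{w,2w,\dots,1\}$. The next lemma is a special case of Rokhlin's classification of measurable partitions.

\begin{lemma}\label{lem:rokhlin}
If $w:=w(\C\mid\A)$ is $\A$-measurable, then $\C=\A\vee\sigma(\xi)$ for a random variable $\xi$ whose conditional law given $\A$ is $\lambda_w$.
\end{lemma}
\begin{proof}
The conditional law of $Y$ is atomless where $w=0$, and it is uniform on $1/w$ points where $w>0$. Let $\xi$ be the value at $Y$ of the conditional distribution function of $Y$. Then $\xi$ has conditional law $\lambda_w$, and $Y$ is recovered from $\xi$ by the conditional quantile function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:well}]
Suppose that $T$ is not well-ordered, and choose $\dots<s_{-2}<s_{-1}<s_0$ in $T$. For a graph $G$ on $\N$, put $\F^G_t:=\D^G_n$, where $n$ is the largest index with $s_n\le t$. If there is no such index, let $\F^G_t$ be trivial. These filtrations have the same immersions and isomorphisms as the $\D^G$. So Theorem~\ref{thm:simple} provides a counterexample.

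Now let $T$ be well-ordered and let $\F,\G$ be mutually immersible. We may assume that $\G$ is immersed in $\F$, and that there is an isomorphism $\theta$ of $\F$ onto a filtration $\F'$ which is immersed in $\G$.

\emph{The invariant filtration.} The map $\theta$ acts as an isometry of $L^2(\F_\infty)$ into itself. Since $\F'$ is immersed in $\F$,
\[
\theta\,\E(\xi\mid\F_t)=\E(\theta\xi\mid\F'_t)=\E(\theta\xi\mid\F_t).
\]
Let $\I_\infty$ be the $\sigma$-field of $\theta$-invariant events, and put $\I_t:=\I_\infty\cap\F_t$. By the mean ergodic theorem, $\E(\cdot\mid\I_\infty)$ is the limit of the Ces\`aro averages of the powers of $\theta$, so it commutes with $\E(\cdot\mid\F_t)$. Therefore $\I=(\I_t)_t$ is immersed in $\F$, and $\I_\infty=\bigvee_t\I_t$. Moreover $\I_t=\theta\I_t\subseteq\F'_t\subseteq\G_t$, so $\I$ is also immersed in $\G$.

\emph{The round trip.} Write $\F_{t-}:=\bigvee_{s<t}\F_s$, which is trivial for the least element of $T$. Put
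\[
w_t^\F:=w(\F_t\mid\F_{t-}\vee\I_t),
\]
and define $w_t^\G$ and $w_t^{\F'}$ in the same way.

By immersion and martingale convergence, $\G_t$ is conditionally independent of $\F_{t-}$ given $\G_{t-}$. Since $\I_t\subseteq\G_t$, it is also conditionally independent of $\F_{t-}$ given $\G_{t-}\vee\I_t$. So a generator of $\G_t$ has the same conditional law given $\F_{t-}\vee\I_t$ as given $\G_{t-}\vee\I_t$. As it is a function of a generator of $\F_t$, we get $w^\F_t\le w_t^\G$. The same argument applies to $\G$ and $\F'$, and thus
\[
w_t^\F\le w_t^\G\le w_t^{\F'}=\theta w_t^\F .
\]
The two ends have the same law, so all three variables are equal. Their common value $w_t$ is $\theta$-invariant and $\F_t$-measurable, hence $\I_t$-measurable.

\emph{The isomorphism.} By Lemma~\ref{lem:rokhlin}, $\F_t=\F_{t-}\vee\I_t\vee\sigma(\xi_t)$, where $\xi_t$ has conditional law $\lambda_{w_t}$ given $\F_{t-}\vee\I_t$. Since $\I$ is immersed in $\F$, the $\sigma$-fields $\I_\infty$ and $\F_t$ are conditionally independent given $\I_t$. So $\xi_t$ has the same conditional law given $\F_{t-}\vee\I_\infty$. Hence, given $\I_\infty$, the variables $\xi_t$, $t\in T$, are independent with laws $\lambda_{w_t}$. As $T$ is well-ordered, transfinite induction gives
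\[
\F_t=\I_t\vee\sigma(\xi_s:s\le t)\qquad\text{for all }t.
\]
The same reasoning yields variables $\zeta_t$, with the same joint conditional law given $\I_\infty$, such that $\G_t=\I_t\vee\sigma(\zeta_s:s\le t)$. The map which fixes $\I_\infty$ and sends each $\xi_t$ to $\zeta_t$ is an isomorphism of $\F$ onto $\G$.
\end{proof}

\end{document}
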